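\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\GapMAJ}{\mathsf{GapMAJ}}
\newcommand{\VarBob}{\Phi_{\textnormal{Bob}}}

\title{A One-Bit Proof of the Gap-Majority Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the \emph{gap-majority lemma} of Sawettamalya and Yu. For a balanced two-party function $f$, it turns a protocol $\pi$ for $\GapMAJ_n\circ f^n$ into a protocol for $f$ with information cost $\IC(\pi)/n+O(1)$. Our protocol is the standard direct-sum embedding followed by one bit from Alice. The players hold two conditional expectations whose difference is the value of $f$ up to a martingale increment, and the bit is the parity of a random rounding of Alice's expectation.

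The proof needs no recursive decomposition of protocols and no entropy estimate for auxiliary messages. It also preserves the number of rounds, with an additive loss of a single bit.
\end{abstract}

\section{Introduction}

Solving $n$ independent instances of a two-party problem reveals $n$ times as much information as solving one. This is the \emph{direct-sum} theorem for information complexity \cite{BYJKS04,BBCR10,BR11}. Its proof is an embedding argument: the players place their instance in a random coordinate, sample the other coordinates, and read their answer off the output. The last step is unavailable for a composed function $g\circ f^n$, whose output only summarizes the $n$ answers. When $g$ is XOR, the players can recover their answer by exchanging the parities of the sampled coordinates \cite{BBCR10}. For most other gadgets it is unclear what they should exchange.

\paragraph{Gap-Majority Lemma.} Let $f:\mathcal X\times\mathcal Y\to\{\pm1\}$. Alice holds $X=(X_1,\ldots,X_n)$ and Bob holds $Y=(Y_1,\ldots,Y_n)$. Write $f^{+n}(X,Y):=\sum_{i=1}^n f(X_i,Y_i)$ and
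\[
\GapMAJ_n\circ f^n(X,Y):=
\begin{cases}
+1 & \text{if } f^{+n}(X,Y)\ge 0.01\sqrt n,\\
-1 & \text{if } f^{+n}(X,Y)\le -0.01\sqrt n.
\end{cases}
\]
Sawettamalya and Yu \cite{SY26} proved that this problem costs $n$ times the information needed for $f$, up to $O(1)$ bits per coordinate. They derived lower bounds for Gap-Hamming and for triangle counting from this lemma and its bounded-round variant. Since one coordinate has little influence on the output, their proof and its successors build the protocol for $f$ recursively, adding messages at each step.

\begin{question}
Does the gap-majority lemma follow from the standard embedding and one short message?
\end{question}

\subsection{Main Results}

We show that it does, and that the message can be one bit. Below, $\IC(\cdot)$ is the internal information cost and $n$ is any positive integer.

\begin{theorem}[Gap-Majority Lemma]\label{thm:main}
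Suppose that $f:\mathcal X\times\mathcal Y\to\{\pm1\}$ has mean zero under a distribution $\mu$, and that a protocol $\pi$ computes $\GapMAJ_n\circ f^n$ with probability at least $0.99$ over $\mu^n$. Then some protocol $\eta$ computes $f$ with probability at least $0.52$ over $\mu$ and satisfies
$\IC(\eta)\le \frac{\IC(\pi)}{n}+2$.
\end{theorem}

This is Theorem~1.3 of \cite{SY26}, with $0.52$ in place of $0.501$ and $2$ in place of $O(1)$. One of the two bits serves only to announce the answer. In the bounded-round model the answer is not announced, and the same construction gives the following.

\begin{theorem}[Round-Preserving Gap-Majority Lemma]\label{thm:round}
In the setting of Theorem~\ref{thm:main}, suppose that $\pi$ is an $r$-round protocol. Then some $r$-round protocol $\eta$ computes $f$ with probability at least $0.52$ over $\mu$ and satisfies
$\IC(\eta)\le \frac{\IC(\pi)}{n}+1$.
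\end{theorem}

Theorem~1.4 of \cite{SY26} has loss $O(\log n)$ here. The loss $O(1)$ was conjectured there and proved by Wang \cite{Wan26} and by Sawettamalya \cite{Saw26a}. Our contribution is the simpler proof.

\subsection{Earlier Proofs}

\paragraph{Protocol decomposition.} The proof in \cite{SY26} halves the protocol recursively. It appends a quantized conditional expectation at every split and tracks the variance seen by an outside observer. For bounded rounds, a second decomposition removes one coordinate at a time, and Alice sends a conditional expectation for each answer that Bob might give. Both \cite{Wan26} and \cite{Saw26a} keep this second decomposition. They perturb Bob's answer so that no value is too unlikely, and then bound the entropy of the whole sequence of quantized expectations, using a telescoping variance identity and a Doob martingale respectively. A direct embedding proof is known for \emph{exact} majority with worst-case correctness \cite{Saw26b}. It places the sum right at the threshold, so it does not apply when there is a gap.

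\paragraph{What is borrowed and what is new.} The embedding is that of \cite{BBCR10,BR11}. Measuring progress by the conditional variance of the sum comes from Braverman, Garg, and Woodruff \cite{BGW20} and from \cite{SY26}, which also introduced conditional expectations of partial sums into this problem. The closest earlier step is in \cite{Saw26a}, where a version of identity~\eqref{eq:key} below, conditioned on Bob's answer, is used to bound the entropy of Alice's messages. Sending a rounded number modulo a constant to a receiver who knows a nearby number is a standard device in quantization \cite{Bou12,MJST20}.

The new observation is that this identity is already a rule for computing $f$: in the plain embedding, Alice knows one of its two conditional expectations and Bob knows the other. So the sequence of expectations never has to be sent. In addition, our martingale starts from Bob's entire view, so his answer needs no separate treatment.

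\section{Preliminaries}

\paragraph{Notations.} Juxtaposition of random variables denotes a tuple. We write $X_{\le i}=(X_1,\ldots,X_i)$, and similarly $X_{<i}$, $Y_{>i}$, and so on. Inputs and transcripts are discrete, and $f$ needs to be defined only on the support of $\mu$.

\paragraph{Communication Protocol.} As in \cite{SY26}, we identify a protocol $\pi$ with the joint distribution $(X,Y,M,R)$ of its inputs, transcript, and public randomness. The players may also use private coins. If rounds are unrestricted, the answer $A$ is the last message. In an \emph{$r$-round} protocol there are $r$ messages and the receiver of the last one answers; we name the players so that this is Bob. In both models, $A$ is independent of $X$ given $MRY$.

A protocol for $\GapMAJ_n\circ f^n$ \emph{errs} if $|f^{+n}|\ge0.01\sqrt n$ and $A\in\{\pm1\}$ is not the sign of $f^{+n}$. Either answer is accepted inside the gap, which is the weakest form of the hypothesis.

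\paragraph{Information Cost.} We set $\IC(\pi):=I(M:X\mid YR)+I(M:Y\mid XR)$.

\begin{fact}\label{fact:append}
Appending a message $B$ that takes at most $K$ values, and is determined by $MR$ and the sender's input, increases the information cost by at most $\log_2K$.
\end{fact}
\begin{proof}
By the chain rule, the increase is $I(B:X\mid MYR)+I(B:Y\mid MXR)$. One term is zero and the other is at most $H(B)$.
\end{proof}

\paragraph{Rectangle Property.} We use the following standard property of protocols.

\begin{proposition}\label{prop:rect}
If $(X,Y)\sim\mu^n$, then $X_{>i}\perp Y_{\le i}\mid MRX_{\le i}Y_{>i}$ for every $0\le i\le n$.
\end{proposition}
\begin{proof}
Fix $R$. Grouping the messages by sender, the probability of $(x,y,m)$ has the form
\[
\Big(a(x,m)\prod_{j>i}\mu(x_j,y_j)\Big)\cdot\Big(b(y,m)\prod_{j\le i}\mu(x_j,y_j)\Big).
\]
For fixed $m,x_{\le i},y_{>i}$, the first factor depends only on $x_{>i}$ and the second only on $y_{\le i}$.
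\end{proof}

\section{Approach}

Both theorems pass through one quantity: the mean squared error of Bob's best estimate of the sum.

\begin{definition}[Bob's variance \cite{SY26}]
For a protocol $\pi=(X,Y,M,R)$ and a real function $g$ of its inputs, let
\[
\VarBob(\pi@g):=\E\Big[\big(g(X,Y)-\E[g(X,Y)\mid MRY]\big)^2\Big].
\]
\end{definition}

\paragraph{Ingredient \#1: A correct answer reduces the variance.} For balanced $f$, the sum $f^{+n}$ has variance $n$. Knowing its sign removes a constant fraction of this. Bounds of this kind appear in \cite{BGW20,SY26}. Appendix~\ref{app:var} gives a short proof from the fourth moment.

\begin{lemma}\label{lem:var}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:round}, we have $\VarBob(\pi@f^{+n})\le\frac89n$.
\end{lemma}

\paragraph{Ingredient \#2: A one-bit direct-sum theorem.} Any such reduction in variance yields an advantage on a single instance. We prove this in Section~\ref{sec:onebit}.

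\begin{lemma}[Main technical lemma]\label{lem:main}
Let $f:\mathcal X\times\mathcal Y\to\{\pm1\}$, let $\mu$ be any input distribution, and let $\pi$ be any protocol over $\mu^n$. There is a protocol $\eta$ over $\mu$ whose transcript is one run of $\pi$ followed by one bit from Alice, after which Bob answers, such that
\[
\IC(\eta)\le\frac{\IC(\pi)}{n}+1
\qquad\text{and}\qquad
\Pr[\text{Bob's answer}\ne f]\le\frac12\sqrt{\frac{\VarBob(\pi@f^{+n})}{n}}.
\]
\end{lemma}

\paragraph{Combining the ingredients.} The two theorems now follow together.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:round}]
By Lemma~\ref{lem:var}, the protocol of Lemma~\ref{lem:main} errs with probability at most $\frac12\sqrt{8/9}<0.48$. If $\pi$ has $r$ rounds, Alice attaches her bit to the last message, which proves Theorem~\ref{thm:round}. For Theorem~\ref{thm:main}, Bob also sends his answer. It is determined by his input, the public randomness, and the transcript (Figure~\ref{fig:eta}), so it costs at most one more bit by Fact~\ref{fact:append}.
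\end{proof}

\section{Direct-Sum with One Extra Bit}\label{sec:onebit}

We now prove Lemma~\ref{lem:main}. Let $\pi=(X,Y,M,R)$ with $(X,Y)\sim\mu^n$. Put $F_i:=f(X_i,Y_i)$ and $S:=F_1+\cdots+F_n$, and define
\[
V_i:=\E\big[F_{i+1}+\cdots+F_n\;\big|\;MRX_{\le i}Y_{>i}\big]\qquad(0\le i\le n).
\]
The standard embedding into coordinate $i$ makes $X_{<i}$ and $Y_{>i}$ public. Alice also has $X_i$, so \emph{she knows $V_i$}. Bob also has $Y_i$, so \emph{he knows $V_{i-1}$}. The difference $V_{i-1}-V_i$ is a natural estimate of $F_i$, and we denote its error by
\[
D_i:=F_i-(V_{i-1}-V_i)\qquad(1\le i\le n).
\]

\paragraph{Decomposition of the Variance.} The mean squared errors add up to exactly Bob's variance.

\begin{claim}\label{clm:mart}
$\sum_{i=1}^n\E[D_i^2]=\VarBob(\pi@f^{+n})$.
\end{claim}
\begin{proof}
Reveal Alice's coordinates to Bob one at a time, and consider the Doob martingale $Z_i:=\E[S\mid MRX_{\le i}Y]$. The conditioning determines $F_1,\ldots,F_i$. The remaining terms of $S$ depend only on $X_{>i}Y_{>i}$, so by Proposition~\ref{prop:rect} their conditional expectation is unchanged when we drop $Y_{\le i}$ from the conditioning. Hence
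\begin{equation}\label{eq:key}
Z_i=F_1+\cdots+F_i+V_i,\qquad\text{and so}\qquad Z_i-Z_{i-1}=F_i+V_i-V_{i-1}=D_i.
\end{equation}
Martingale increments are orthogonal, so $\sum_i\E[D_i^2]=\E[(Z_n-Z_0)^2]$. Finally, $Z_n=S$ and $Z_0=\E[S\mid MRY]$.
\end{proof}

\paragraph{The Protocol.} The value $V_i$ may be too expensive to send. But Bob only has to tell whether $V_{i-1}-V_i$ is near $+1$ or near $-1$, and a parity suffices for that. For $\theta$ uniform in $[0,1)$, let
\[
h(t):=(-1)^{\lfloor t/2+\theta\rfloor}.
\]
For all real $s,t$ and $z\in\{\pm1\}$, we have
\begin{equation}\label{eq:h}
h(t+z-1)=z\cdot h(t)\qquad\text{and}\qquad\Pr_\theta[h(s)\ne h(t)]\le\frac{|s-t|}{2}.
\end{equation}
The equality holds because a shift by $2$ flips the sign of $h$. The inequality holds because $h(s)\ne h(t)$ requires an integer between $s/2+\theta$ and $t/2+\theta$. Figure~\ref{fig:eta} describes the protocol.

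\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\medskip
\begin{center}\textbf{The protocol $\eta$ on input $(X',Y')\sim\mu$}\end{center}
\begin{enumerate}
\item The players publicly draw a uniform $i\in[n]$ and a uniform $\theta\in[0,1)$. They set $X_i:=X'$ and $Y_i:=Y'$.
\item They publicly draw $X_{<i}$ and $Y_{>i}$ from the marginals of $\mu$. Alice privately draws $X_{>i}$ given $Y_{>i}$, and Bob privately draws $Y_{<i}$ given $X_{<i}$, according to $\mu$ in each coordinate.
\item They run $\pi$ on $(X,Y)$ with public randomness $R$, producing the transcript $M$.
\item Alice sends the bit $B:=h(V_i)$.
\item Bob answers $B\cdot h(V_{i-1}-1)$.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{Steps 1--3 are the standard embedding.}
\label{fig:eta}
\end{figure}

For every value of $(i,\theta)$, the tuple $(X,Y,M,R)$ is distributed exactly as in $\pi$. The next two claims complete the proof of Lemma~\ref{lem:main}.

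\begin{claim}\label{clm:err}
Bob's answer is wrong with probability at most $\frac12\sqrt{\VarBob(\pi@f^{+n})/n}$.
\end{claim}
\begin{proof}
By the equality in \eqref{eq:h}, the correct answer is
\[
F_i=h(V_i)\cdot h(V_i+F_i-1)=B\cdot h(V_{i-1}-1+D_i).
\]
So Bob is wrong exactly when $h(V_{i-1}-1)\ne h(V_{i-1}-1+D_i)$. Given $i$ and $(X,Y,M,R)$, this has probability at most $|D_i|/2$ over $\theta$. By Cauchy--Schwarz, the overall error is at most
\[
\frac1{2n}\sum_{i=1}^n\E|D_i|\le\frac12\Big(\frac1n\sum_{i=1}^n\E[D_i^2]\Big)^{1/2},
\]
and Claim~\ref{clm:mart} finishes the proof.
\end{proof}

\begin{claim}\label{clm:info}
Steps 1--3 have information cost at most $\IC(\pi)/n$. Hence $\IC(\eta)\le\IC(\pi)/n+1$.
\end{claim}
\begin{proof}
This is the usual calculation \cite{BBCR10,BR11}. The cost of Steps 1--3 is
\[
\frac1n\sum_{i=1}^n\Big(I(M:X_i\mid RX_{<i}Y_{\ge i})+I(M:Y_i\mid RX_{\le i}Y_{>i})\Big).
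\]
The coordinates are independent, so $X_i\perp Y_{<i}\mid RX_{<i}Y_{\ge i}$, and therefore
\[
I(M:X_i\mid RX_{<i}Y_{\ge i})\le I(MY_{<i}:X_i\mid RX_{<i}Y_{\ge i})=I(M:X_i\mid RX_{<i}Y).
\]
By the chain rule, these terms sum to $I(M:X\mid RY)$. Symmetrically, the second terms are at most $I(M:Y_i\mid RXY_{>i})$, and these sum to $I(M:Y\mid RX)$. Step 4 adds at most one bit by Fact~\ref{fact:append}.
\end{proof}

\section{Further Remarks}

Nothing in this section is needed for Theorems~\ref{thm:main} and~\ref{thm:round}.

\paragraph{The loss in Lemma~\ref{lem:main} is optimal.} Take $f(x,y)=x$ with $x$ a uniform sign and $y$ constant, and let Alice send $S$. Then $\IC(\pi)/n\le\log_2(n+1)/n\to0$ and Bob's variance is zero. The lemma gives a zero-error protocol for $f$, and any such protocol reveals a full bit.

\paragraph{Direct-sum for variance.} The bounded-round technical lemmas of \cite{SY26,Wan26,Saw26a} bound the variance of $\eta$ rather than its error. For bounded $f$, a longer message in Step 4 gives a statement of this type, with a loss independent of both $n$ and the number of possible answers of $\pi$.

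\begin{proposition}
Let $f$ take values in $[-1,1]$, let $\pi$ be an $r$-round protocol over $\mu^n$, and let $\Delta\in(0,1)$. Some $r$-round protocol $\eta$ over $\mu$ satisfies
\[
\IC(\eta)\le\frac{\IC(\pi)}n+\log_2\frac{40}{\Delta}
\qquad\text{and}\qquad
\VarBob(\eta@f)\le\frac{\VarBob(\pi@f^{+n})}{n}+\Delta.
\]
\end{proposition}
\begin{proof}
Let $k=\lceil4/\Delta\rceil$ and $\widetilde V=\lfloor kV_i\rfloor/k$. In Step 4, Alice sends $\widetilde V\bmod 8$, which takes $8k\le40/\Delta$ values. Claim~\ref{clm:info} and Fact~\ref{fact:append} give the information bound.

Bob finds the $W\in[-4,4)$ congruent to $V_{i-1}-\widetilde V$ modulo $8$, and takes the point $\widehat F\in[-1,1]$ nearest to $W$. Put $e=|\widehat F-F_i|\le2$. If $|D_i|<2$, then $V_{i-1}-\widetilde V=F_i-D_i+(V_i-\widetilde V)$ lies in $(-3,4)$ and so equals $W$. Thus $e\le\min\{2,|D_i|+1/k\}$ in all cases, which gives $e^2\le D_i^2+4/k\le D_i^2+\Delta$. Now take expectations and apply Claim~\ref{clm:mart}, whose proof holds for any bounded $f$.
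\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:var}}\label{app:var}

\begin{proof}
Let $T:=f^{+n}(X,Y)/\sqrt n$. The summands of $f^{+n}$ are independent uniform signs, so $\E[T^2]=1$ and $\E[T^4]=3-2/n\le3$. H\"older's inequality $\E[T^2]\le(\E|T|)^{2/3}(\E[T^4])^{1/3}$ then gives $\E|T|\ge1/\sqrt3$.

Let $\mathcal E$ be the event that $\pi$ errs. We have $AT=|T|$ unless $|T|<0.01$ or $\mathcal E$ occurs, so
\[
AT\ge|T|-0.02-2|T|\cdot\mathbf 1_{\mathcal E}.
\]
By Cauchy--Schwarz, $\E[|T|\cdot\mathbf 1_{\mathcal E}]\le\sqrt{\Pr[\mathcal E]}\le0.1$. Hence $\E[AT]\ge1/\sqrt3-0.22>1/3$.

Since $A\perp X\mid MRY$, we have $\E[T\mid MRY]=\E[T\mid MRYA]$. This estimate of $T$ therefore has mean squared error no larger than that of $A/3$, and
\[
\frac{\VarBob(\pi@f^{+n})}{n}\le\E\Big[\Big(T-\frac A3\Big)^2\Big]=1-\frac23\,\E[AT]+\frac19\le\frac89.\qedhere
\]
\end{proof}

\end{document}
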